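\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}
\newcommand{\minx}{\operatorname{min}_X}
\newcommand{\diam}{\operatorname{diam}}

\title[Virtual joins of separable subgroups]{Virtual joins and products of separable subgroups in relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q_1,\dots,Q_n$ be separable relatively quasiconvex subgroups of a finitely generated relatively hyperbolic group $G$. We prove that all sufficiently deep finite index subgroups $Q_i'\leqslant_f Q_i$ generate a relatively quasiconvex subgroup. No assumption is made on the peripheral subgroups, which answers a question of Minasyan and Mineh. For $n=2$ we show that separability cannot be dropped for either subgroup, even if $G$ is residually finite and the subgroups intersect trivially. Thus Gitik's theorem on virtual joins does not extend to relatively hyperbolic groups. Finally, when the full relatively quasiconvex subgroups of $G$ are separable, we determine the profinite closure of any product of separable relatively quasiconvex subgroups.
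\end{abstract}

\keywords{Relatively hyperbolic groups, relatively quasiconvex subgroups, virtual joins, product separability}
\subjclass[2020]{20F67, 20F65, 20E26}

\maketitle

\section{Introduction}

A subset of a group is \emph{separable} if it is closed in the profinite topology, that is, in the topology generated by the cosets of finite index subgroups. A group is \emph{LERF} if its finitely generated subgroups are separable. It has \emph{property RZ$_s$} if all products of $s$ finitely generated subgroups are separable, and RZ$_2$ is also called \emph{double coset separability}.

This paper concerns the interaction of separability with the geometry of a finitely generated relatively hyperbolic group $G$. Such a group is \emph{QCERF} if its finitely generated relatively quasiconvex subgroups are separable. This is a real restriction: a hyperbolic group that is not residually finite was recently constructed in \cite{OAI}. A subgroup of $G$ is \emph{full} if its intersection with each maximal parabolic subgroup $P$ is finite or has finite index in $P$.

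\subsection{Quasiconvexity of virtual joins}
A \emph{virtual join} of subgroups $Q_1,\dots,Q_n$ is a subgroup $\langle Q_1',\dots,Q_n'\rangle$, where each $Q_i'$ has finite index in $Q_i$. Gitik \cite{Git} proved that two quasiconvex subgroups $Q,R$ of a hyperbolic group have a quasiconvex virtual join whenever $Q\cap R$ is separable. Baker and Cooper \cite{BC} obtained a similar result for geometrically finite groups, and Mart\'inez-Pedroza \cite{MP}, Mart\'inez-Pedroza and Sisto \cite{MPS} and Yang \cite{Yang} did so for relatively hyperbolic groups. These results require the parabolic subgroups of $Q$ and $R$ to be compatible in a suitable sense.

Minasyan and Mineh \cite[Theorem~1.2]{MM} dispensed with compatibility. They produced relatively quasiconvex virtual joins of two finitely generated relatively quasiconvex subgroups, provided that $G$ is QCERF and its peripheral subgroups are double coset separable. Mineh \cite{Mineh} later described the parabolic subgroups of these joins. It is asked in \cite[Subsection~1.1]{MM} whether the assumption on the peripheral subgroups can be removed. Our main result shows that it can, and that QCERF is not needed either.

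\begin{theorem}\label{thm:join}
Let $G$ be a finitely generated relatively hyperbolic group, and let $Q_1,\dots,Q_n$ be relatively quasiconvex subgroups that are separable in $G$. Then there is $L\leqslant_f G$, containing $S=Q_1\cap\dots\cap Q_n$, such that $J=\langle Q_1',\dots,Q_n'\rangle$ is relatively quasiconvex for every choice of subgroups $Q_i'\leqslant_f Q_i\cap L$. Moreover, $L$ can be chosen so that the following hold for every such $J$:
\begin{itemize}
\item[(a)] if every $Q_i$ is full then $J$ is full;
\item[(b)] if every $Q_i$ has infinite index and the relative Cayley graph of $G$ is unbounded, then $J$ has infinite index in $G$.
\end{itemize}
\end{theorem}

For $n=2$, any two subgroups $Q_i'\leqslant_f Q_i\cap L$ containing $S$ intersect exactly in $S$, so this contains \cite[Theorem~1.2]{MM}. The subgroups $Q_i$ need not be finitely generated. The subgroups $Q_i'$ may also be chosen independently of one another, which \cite{MM} allows only for virtually abelian peripheral subgroups. Note that the statement for $n\ge3$ does not follow formally from the one for $n=2$, since a finite index subgroup of a virtual join need not be a virtual join.

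Theorem~\ref{thm:join} is deduced from a metric criterion, Theorem~\ref{thm:metric}. Of the five conditions (C1)--(C5) in \cite[Theorem~3.5]{MM}, it retains only (C2).

\subsection{The separability assumption}
In view of Gitik's theorem, one would like to assume only that $Q\cap R$ is separable. This is enough when the parabolic subgroups are compatible \cite{MPS}. In general it is not, even if one of the two subgroups is separable as well.

\begin{theorem}\label{thm:example}
There is a finitely presented, torsion-free, residually finite group $G$, hyperbolic relative to finitely many copies of the Baumslag--Solitar group $BS(1,2)$, with finitely generated relatively quasiconvex subgroups $Q$ and $R$ such that
\begin{itemize}
\item[(a)] $R$ is infinite cyclic and $Q\cap R=\{1\}$, and both $R$ and $Q\cap R$ are separable in $G$;
\item[(b)] no virtual join of $Q$ and $R$ is relatively quasiconvex.
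\end{itemize}
\end{theorem}

The example uses a non-separable subgroup of $BS(1,2)$. We do not know whether separability of $Q\cap R$ suffices when all parabolic subgroups are separable in $G$.

\subsection{Separability of products}
Ribes and Zalesskii \cite{RZ} showed that free groups have RZ$_s$ for all $s$. Minasyan \cite{Min} extended this to products of quasiconvex subgroups in QCERF hyperbolic groups, and McClellan \cite{McC} treated full relatively quasiconvex subgroups of QCERF relatively hyperbolic groups. By \cite[Theorem~1.8]{MM}, if $G$ is QCERF and its peripheral subgroups have RZ$_s$, then products of $s$ finitely generated relatively quasiconvex subgroups are separable. We obtain a necessary and sufficient condition for an individual product to be separable.

\begin{definition}\label{def:pcl}
Let $G$ be hyperbolic relative to $\{H_\nu\}$. A subset $Z\subseteq G$ is \emph{parabolically closed} if $aZb\cap H_\nu$ is separable in $H_\nu$ for all $a,b\in G$ and all $\nu$. The smallest parabolically closed set containing $Z$ is denoted by $Z^*$.
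\end{definition}

Clearly every separable subset is parabolically closed. We say that $G$ has \emph{property (FS)} if its full relatively quasiconvex subgroups are separable. These subgroups are finitely generated, by \cite[Theorem~9.1]{Hru} and \cite[Theorem~1.1]{Osin}, so QCERF implies (FS). Unlike QCERF, property (FS) does not force the peripheral subgroups to be LERF.

\begin{theorem}\label{thm:products}
Let $G$ be a finitely generated relatively hyperbolic group with property (FS). Let $F_1,\dots,F_s$ be relatively quasiconvex subgroups such that $F_i\cap P$ is separable in $P$ for every $i$ and every maximal parabolic subgroup $P$. Then the profinite closure of $Z=F_1\dots F_s$ is $Z^*$. In particular, $Z$ is separable if and only if it is parabolically closed.
\end{theorem}

\begin{corollary}\label{cor:products}
Let $G$ be a finitely generated relatively hyperbolic group with property (FS), and let $F_1,\dots,F_s$ be relatively quasiconvex subgroups. Suppose that
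\[
(g_1F_{i_1}g_1^{-1}\cap H_\nu)\dots(g_kF_{i_k}g_k^{-1}\cap H_\nu)
\]
is separable in $H_\nu$, for every peripheral subgroup $H_\nu$, all $1\le i_1<\dots<i_k\le s$ and all $g_1,\dots,g_k\in G$. Then $F_1\dots F_s$ is separable in $G$.
\end{corollary}

If $F_i$ is finitely generated then so are its intersections with maximal parabolic subgroups, by the two results of Hruska and Osin just cited. Hence Corollary~\ref{cor:products} contains \cite[Theorem~1.8]{MM}. The case $s=1$ goes back to Manning and Mart\'inez-Pedroza \cite{MMP}. For $s\le 2$, criteria of this form were proved by Groves and Manning \cite[Theorems~4.7 and 4.8]{GM} and by Reyes \cite{Rey}, under assumptions involving virtual specialness.

\subsection{Plan of the paper}
Section~\ref{sec:appl} lists applications and Section~\ref{sec:prelim} collects background. In Part~\ref{part:joins} we prove Theorems~\ref{thm:join} and~\ref{thm:example}, and in Part~\ref{part:products} we prove Theorem~\ref{thm:products} and its corollary. The proofs do not use the main results of \cite{MM}.

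\section{Applications}\label{sec:appl}

\subsection{Geometrically finite virtual joins}
A geometrically finite Kleinian group is relatively hyperbolic, its relatively quasiconvex subgroups are its geometrically finite subgroups \cite[Corollary~1.6]{Hru}, and it is LERF \cite[Corollary~9.4]{Agol}. Theorem~\ref{thm:join} therefore extends \cite[Corollary~2.1]{MM} from two subgroups to any finite number.

\begin{corollary}
Any finitely many geometrically finite subgroups of a geometrically finite Kleinian group have a geometrically finite virtual join.
\end{corollary}

\subsection{Groups with residually finite peripheral subgroups}
Property (FS) holds for groups with residually finite peripheral subgroups that act relatively geometrically on CAT(0) cube complexes, by Einstein and Groves \cite{EG}. Einstein and Ng \cite{EN} deduced it for quotients of a free product of finitely many finitely generated residually finite groups by a finite $C'(1/6)$ set of relators. So Theorem~\ref{thm:products} applies to all these groups. Combining Corollary~\ref{cor:products}, for $s=1$, with Theorem~\ref{thm:join} also gives the following.

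\begin{corollary}
Let $G$ be one of these groups, and let $Q_1,\dots,Q_n$ be relatively quasiconvex subgroups. If $Q_i\cap P$ is separable in $P$, for all $i$ and all maximal parabolic subgroups $P$, then $Q_1,\dots,Q_n$ have a relatively quasiconvex virtual join.
\end{corollary}

\part{Background}

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
The group $G$ is generated by a finite set $X$ and is hyperbolic relative to a finite family $\{H_\nu\}$. We write $\Gamma$ for its Cayley graph with respect to the disjoint union of $X$ and the sets $H_\nu\setminus\{1\}$. A \emph{geodesic} is always a combinatorial geodesic in $\Gamma$. However, unless stated otherwise, \emph{distances are measured in the proper word metric} $d=d_X$, and $|g|=d(1,g)$.
\end{convention}

We write $B(x,r)$ for the closed ball in $G$ and $Y^{+r}$ for the closed $r$-neighbourhood of $Y\subseteq G$. Put $\minx(Y)=\min\{|y|: y\in Y\}$, with $\minx(\emptyset)=\infty$. The symbols $\leqslant_f$ and $\lhd_f$ denote finite index subgroups and finite index normal subgroups.

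\subsection{Profinite topology}
A statement holds for all \emph{sufficiently deep} $N\lhd_f G$ if it holds for all $N\lhd_f G$ contained in some fixed finite index subgroup. The profinite closure of $W\subseteq G$ is $\overline W=\bigcap_{N\lhd_f G}WN$. As balls are finite, we have the following fact, which we use without reference: if $W$ is separable and $K\ge 0$, then
\[
\minx(WN\setminus W)>K\quad\text{for all sufficiently deep } N\lhd_f G.
\]

\subsection{Relatively quasiconvex subsets}
Let $I(x,y)$ be the set of all vertices on geodesics from $x$ to $y$. For $\varepsilon\in\mathbb N$, a subset $Y\subseteq G$ is \emph{$\varepsilon$-quasiconvex} if $I(x,y)\subseteq Y^{+\varepsilon}$ for all $x,y\in Y$. It is \emph{relatively quasiconvex} if this holds for some $\varepsilon$. Parabolic subgroups are relatively quasiconvex, and so are conjugates and finite index subgroups of relatively quasiconvex subgroups; see \cite[Subsection~5.4]{MM}.

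\begin{proposition}[{\cite[Theorem~3.26]{Osin}}]\label{prop:slim}
There is $\sigma\in\mathbb N$ such that $I(x,z)\subseteq (I(x,y)\cup I(y,z))^{+\sigma}$ for all $x,y,z\in G$.
\end{proposition}

The usual bisection argument (compare \cite[III.H.1.6]{BH}) gives, for all $x_0,\dots,x_k\in G$,
\begin{equation}\label{eq:polygon}
I(x_0,x_k)\subseteq\Bigl(\,\bigcup_{i=1}^k I(x_{i-1},x_i)\Bigr)^{+\sigma\lceil\log_2k\rceil}.
\end{equation}
If $x$ and $y$ are adjacent in $\Gamma$ then $I(x,y)=\{x,y\}$. Applying \eqref{eq:polygon} to a shortest path labelled by $X^{\pm1}$, we get
\begin{equation}\label{eq:short}
I(x,y)\subseteq B\bigl(x,(\sigma+1)d(x,y)\bigr)\quad\text{for all }x,y\in G.
\end{equation}

\begin{lemma}[{\cite[Proposition~9.4]{Hru}}]\label{lem:coarse}
For any subgroups $A,B\leqslant G$ and $K\ge0$ there is $K'$ with $A^{+K}\cap B^{+K}\subseteq(A\cap B)^{+K'}$.
\end{lemma}

\subsection{Projections to peripheral cosets}
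A \emph{peripheral coset} is a coset $C=gH_\nu$, taken together with its index $\nu$. Its stabiliser is the maximal parabolic subgroup $P_C=gH_\nu g^{-1}$. An \emph{edge of $C$} is an edge of $\Gamma$ labelled by a letter from $H_\nu\setminus\{1\}$ with endpoints in $C$. A geodesic has at most two vertices in $C$, and if it has two then they are consecutive. We need the following special case of a result of Osin.

\begin{proposition}[{\cite[Proposition~3.2]{OsinFill}}]\label{prop:isolated}
There is $\kappa\ge1$ with the following property. Suppose that an edge $e$ of a peripheral coset $C$ is a side of a geodesic polygon with at most four sides, and that no other side contains an edge of $C$. Then the endpoints of $e$ are at distance at most $\kappa$.
\end{proposition}

Let $\pi_C(x)$ be a vertex of $C$ nearest to $x$ in the path metric of $\Gamma$, chosen so that $\pi_{gC}(gx)=g\pi_C(x)$ for all $g\in G$. Put $d_C(x,y)=d(\pi_C(x),\pi_C(y))$. The next lemma is standard; compare \cite{Sisto}.

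\begin{lemma}\label{lem:proj}
Let $C\neq C'$ be peripheral cosets and let $x,y\in G$.
\begin{itemize}
\item[(a)] If a geodesic from $x$ to $y$ meets $C$, then its first and last vertices in $C$ are within $\kappa$ of $\pi_C(x)$ and $\pi_C(y)$ respectively.
\item[(b)] If $d_C(x,y)>\kappa$ then every geodesic from $x$ to $y$ contains an edge of $C$, and $\pi_C(x),\pi_C(y)\in I(x,y)^{+\kappa}$.
\item[(c)] We have $d_C(x,y)\le\kappa\, d(x,y)$ and $\diam\pi_C(C')\le\kappa$.
\item[(d)] If $d(\pi_C(x),\pi_C(C'))>\kappa$ then $d(\pi_{C'}(x),\pi_{C'}(C))\le\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
A geodesic from $x$ to $\pi_C(x)$ meets $C$ only in its last vertex. For (a), apply Proposition~\ref{prop:isolated} to a triangle whose vertices are $x$, $\pi_C(x)$ and the first vertex in $C$, and argue symmetrically for $y$. For (b), apply it to a quadrilateral with vertices $x,\pi_C(x),\pi_C(y),y$, and then use (a). Claim (c) follows by applying (b) to single edges that are not edges of $C$. In (d), a geodesic from $x$ to $\pi_{C'}(x)$ contains a vertex $u\in C$ by (b). Its segment from $u$ onwards first meets $C'$ at $\pi_{C'}(x)$, so $d_{C'}(u,x)\le\kappa$ by (a).
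\end{proof}

Let $Y=yF$ be a left coset of a subgroup $F$, with stabiliser $G_Y=yFy^{-1}$. We call $C$ a \emph{cusp} of $Y$ if $G_Y\cap P_C$ is infinite. In this case $\pi_C(Y)$ is unbounded, by equivariance.

\begin{lemma}\label{lem:cusp}
Let $F$ be an $\varepsilon$-quasiconvex subgroup. There is $\Theta\ge\kappa$ such that the following hold for every left coset $Y$ of $F$ and every peripheral coset $C$.
\begin{itemize}
\item[(a)] If $\diam\pi_C(Y)>\Theta$ then $C$ is a cusp of $Y$.
\item[(b)] If $C$ is a cusp of $Y$ then $d(y,C)\le\varepsilon$ for some $y\in Y$, and for any such $y$ we have $\pi_C(Y)\subseteq((G_Y\cap P_C)y)^{+\Theta}$.
\item[(c)] If $C$ is a cusp of $Y$ and $F$ is full, then $C\subseteq Y^{+\Theta}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\diam\pi_C(Y)>\kappa$. By Lemma~\ref{lem:proj}(b), some $y\in Y$ has $d(y,C)\le\varepsilon$. Translating any such $y$ to $1$, we get $Y=F$ and $C=bH_\nu=P_Cb$ with $|b|\le\varepsilon$. This leaves finitely many possibilities for $C$, so it suffices to find $\Theta$ for each of them.

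Put $E=F\cap P_C$. By Lemmas~\ref{lem:proj}(b) and~\ref{lem:coarse} there is $K$ such that, whenever $x,x'\in F$ and $d_C(x,x')>\kappa$,
\[
\pi_C(x),\pi_C(x')\in F^{+(\varepsilon+\kappa)}\cap P_C^{+\varepsilon}\subseteq E^{+K}.
\]
If $E$ is finite, this bounds $\diam\pi_C(F)$, which gives (a). If $E$ is infinite, then every $x\in F$ admits such an $x'$, which gives (b). If $E\leqslant_f P_C$, then $P_Cb$ lies in a bounded neighbourhood of $E$, which gives (c).
\end{proof}

\part{Quasiconvexity of virtual joins}\label{part:joins}

To study $J=\langle Q_1',\dots,Q_n'\rangle$ we consider the union of all cosets $jQ_i$, where $j\in J$. Separability ensures that a large ball meets at most $n$ of them. We show that this alone makes the union quasiconvex, so there is no need to construct quasigeodesics or to follow paths through peripheral cosets. The principle that convex sets with large embedded thickenings have an almost convex union is familiar from the convex combination theorem of Baker and Cooper \cite{BC}.

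\section{Sparse chains}

\begin{definition}
A \emph{chain} from $x_0$ to $x_m$ consists of subsets $Y_1,\dots,Y_m\subseteq G$ and points $x_0,\dots,x_m$ with $x_{i-1},x_i\in Y_i$ for each $i$. It is \emph{$(n,r)$-sparse} if every ball of radius $r$ meets $Y_i$ for at most $n$ values of $i$.
\end{definition}

Given an $(n,r)$-sparse chain and a point $v\in G$, we cut the chain into subchains called the \emph{blocks at $v$}. Each $Y_i$ that meets $B(v,r)$ forms a \emph{near block} by itself. Each maximal run of consecutive sets missing $B(v,r)$ forms a \emph{far block}. There are at most $2n+1$ blocks, and each is again $(n,r)$-sparse.

\begin{proposition}\label{prop:chain}
Let $\varepsilon,n\in\mathbb N$, and put $\lambda=\sigma\lceil\log_2(2n+1)\rceil$ and $\rho=\varepsilon+\lambda$. If $r\ge\rho+\lambda$, then every $(n,r)$-sparse chain of $\varepsilon$-quasiconvex sets satisfies
\[
I(x_0,x_m)\subseteq(Y_1\cup\dots\cup Y_m)^{+\rho}.
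\]
\end{proposition}

\begin{proof}
We induct on $m$, the case $m=1$ being clear. Let $m\ge2$ and $v\in I(x_0,x_m)$. By Proposition~\ref{prop:slim}, $v$ is within $\sigma$ of $I(x_0,x_{m-1})\cup I(x_{m-1},x_m)$. By induction it is therefore within $\rho+\sigma\le r$ of some $Y_i$. So there is a near block at $v$, and every far block has fewer than $m$ members.

Apply \eqref{eq:polygon} to the endpoints of the blocks at $v$. It gives a block, from $x_a$ to $x_b$ say, with $d(v,I(x_a,x_b))\le\lambda$. If this block were far, the induction hypothesis would place $v$ within $\lambda+\rho\le r$ of one of its members, which is impossible. Hence it consists of the single set $Y_b$, and $d(v,Y_b)\le\lambda+\varepsilon=\rho$.
\end{proof}

For cosets of full subgroups we can control edges as well as vertices.

\begin{lemma}\label{lem:fullchain}
Let $Q_1,\dots,Q_n$ be full relatively quasiconvex subgroups. There are $r_1,\rho_1\ge0$ such that the following hold for every $(n,r_1)$-sparse chain $Y_1,\dots,Y_m$ from $x_0$ to $x_m$ consisting of left cosets of these subgroups.
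\begin{itemize}
\item[(a)] If $d_C(x_0,x_m)>\rho_1$ then $C$ is a cusp of some $Y_i$.
\item[(b)] For each edge of a geodesic from $x_0$ to $x_m$ there is $i$ such that both endpoints of the edge lie in $Y_i^{+\rho_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\varepsilon$ and $\Theta$ so that Lemma~\ref{lem:cusp} holds for all $Q_i$, and let $\lambda,\rho$ be as in Proposition~\ref{prop:chain}. Put $r_1=\rho+\lambda+2n\Theta+\kappa$ and $\rho_1=(2n+1)\Theta+2\kappa+\rho+1$.

Suppose that $d_C(x_0,x_m)>(2n+1)\Theta$, and consider the blocks at $v=\pi_C(x_0)$. Take the first block whose endpoints satisfy $d_C(x_a,x_b)>\Theta$. Then $d(v,\pi_C(x_a))\le2n\Theta$. By Lemma~\ref{lem:proj}(b) and Proposition~\ref{prop:chain}, $\pi_C(x_a)$ is within $\kappa+\rho$ of a member of this block. So the block is near, and it consists of the single set $Y_b$. By Lemma~\ref{lem:cusp}, $C$ is a cusp of $Y_b$ and $C\subseteq Y_b^{+\Theta}$. This proves (a).

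Let $u,u'$ be consecutive vertices of a geodesic from $x_0$ to $x_m$. If $d(u,u')\le(2n+1)\Theta+2\kappa$ then (b) follows from Proposition~\ref{prop:chain}. Otherwise they are joined by an edge of some peripheral coset $C$, and $d_C(x_0,x_m)>(2n+1)\Theta$ by Lemma~\ref{lem:proj}(a). The previous paragraph then gives $u,u'\in Y_b^{+\Theta}$.
\end{proof}

\section{Metric quasiconvexity theorem}

Let $Q_1,\dots,Q_n$ be subgroups of $G$, let $Q_i'\leqslant Q_i$, and put $J=\langle Q_1',\dots,Q_n'\rangle$. A \emph{piece of type $i$} is a coset $jQ_i$ with $j\in J$.

\begin{lemma}\label{lem:pieces}
Suppose that $\minx(Q_iJQ_i\setminus Q_i)>2r$ for each $i$. Then distinct pieces of the same type are at distance greater than $2r$. Any two pieces are joined by a sequence of pieces in which consecutive members intersect, and a shortest such sequence is $(n,r)$-sparse.
\end{lemma}

\begin{proof}
If $x$ and $y$ lie in distinct pieces of type $i$, then $x^{-1}y\in Q_iJQ_i\setminus Q_i$. This proves the first claim, and shows that a ball of radius $r$ meets at most $n$ pieces. For $j\in J$, the pieces $jQ_1,\dots,jQ_n$ all contain $j$, and $jQ_i=jqQ_i$ for $q\in Q_i'$. Since the $Q_i'$ generate $J$, any two pieces can be joined. The members of a shortest sequence are distinct, so it is sparse.
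\end{proof}

\begin{theorem}\label{thm:metric}
Suppose that $Q_1,\dots,Q_n$ are $\varepsilon$-quasiconvex, put $\lambda=\sigma\lceil\log_2(2n+1)\rceil$, and assume that
\[
\minx(Q_iJQ_i\setminus Q_i)>2\varepsilon+4\lambda\quad\text{for } i=1,\dots,n.
\]
Then $Y=JQ_1\cup\dots\cup JQ_n$ is $(\varepsilon+\lambda)$-quasiconvex. If $Q_i'\leqslant_f Q_i$ for all $i$, then $J$ is relatively quasiconvex.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pieces}, any two points of $Y$ are joined by an $(n,\varepsilon+2\lambda)$-sparse chain of pieces. So the first claim follows from Proposition~\ref{prop:chain}. If each $Q_i'$ has finite index, then $Q_i\subseteq (Q_i')^{+t}$ for some $t$ and all $i$. Hence $J\subseteq Y\subseteq J^{+t}$, and $J$ is $(\varepsilon+\lambda+t)$-quasiconvex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Let $\varepsilon$ be a common quasiconvexity constant, let $\lambda$ be as above and put $\rho=\varepsilon+\lambda$. Take $r\ge\rho+\lambda$, with $r\ge r_1$ from Lemma~\ref{lem:fullchain} if all $Q_i$ are full. Choose $N\lhd_f G$ with $\minx(Q_iN\setminus Q_i)>2r$ for all $i$, and set $L=SN$. If $Q_i'\leqslant_f Q_i\cap L$ for all $i$, then $J\leqslant L$ and
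\[
Q_iJQ_i\subseteq Q_iSNQ_i=Q_iN.
\]
Thus $J$ is relatively quasiconvex by Theorem~\ref{thm:metric}.

(a) Suppose that $J\cap P_C$ is infinite. Then $d_C(1,j)>\rho_1$ for some $j\in J\cap P_C$. By Lemmas~\ref{lem:pieces} and~\ref{lem:fullchain}(a), $C$ is a cusp of some piece $j'Q_i$. As $Q_i$ is full, the subgroup $j'Q_i'j'^{-1}\cap P_C$ of $J$ has finite index in $P_C$.

(b) Let $\beta$ be the cardinality of $B(1,\rho+2\sigma)$. Each $Q_i$ is separable and of infinite index, so we can choose $N$ to satisfy also $|G:NQ_i|>n\beta$ for all $i$. Suppose that $G=J^{+k}$ for some $k$. Since $\Gamma$ is unbounded and vertex transitive, any $g\in G$ lies on a geodesic whose endpoints $a,b$ are both more than $(\sigma+1)k+2\sigma$ away from $g$. Pick $y,y'\in J$ within $k$ of $a,b$ respectively. By \eqref{eq:polygon} and \eqref{eq:short}, $g$ is within $2\sigma$ of $I(y,y')$, and hence within $\rho+2\sigma$ of the set $Y$ from Theorem~\ref{thm:metric}. But $Y\subseteq\bigcup_i NQ_i$. So $G$ is covered by $n\beta$ right cosets of subgroups of finite index greater than $n\beta$, which is impossible.
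\end{proof}

\section{Subgroups with no quasiconvex virtual join}

In this section we prove Theorem~\ref{thm:example}. It rests on the following property of $BS(1,2)=\langle c,t\mid tct^{-1}=c^2\rangle$.

\begin{lemma}\label{lem:BS}
Let $BS(1,2)$ act on a set on the right. If a point $\eta$ has finite orbits under both $\langle c^2\rangle$ and $\langle t\rangle$, then $\eta c\in\eta\langle c^2\rangle$.
\end{lemma}

\begin{proof}
The stabiliser of $\eta$ contains $c^u$ and $t^v$ for some $u,v\ge1$. If $u$ is even, it also contains $t^{-v}(c^u)^{2^{v-1}}t^v=c^{u/2}$. So we may take $u$ odd, and then $\eta c=\eta c^{u+1}\in\eta\langle c^2\rangle$.
\end{proof}

Let $G_0$ be the fundamental group of a closed hyperbolic $3$-manifold fibring over the circle, and let $K\lhd G_0$ be the fibre subgroup. Being infinite, normal and of infinite index, $K$ is not quasiconvex in $G_0$. Choose distinct non-trivial generators $g_1,\dots,g_k$ of $K$, and define
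\[
G=G_0*P_0*P_1*\dots*P_{2k},\qquad P_i=\langle c_i,t_i\mid t_ic_it_i^{-1}=c_i^2\rangle .
\]
This group is finitely presented, torsion-free and hyperbolic relative to $P_0,\dots,P_{2k}$. Its free factors are finitely generated linear groups, so it is residually finite \cite{Gru}. Let $X$ consist of a finite generating set $X_0$ of $G_0$ together with all the $c_i$ and $t_i$.

Let $\Delta$ be the labelled graph with vertices $o,o_0,\dots,o_{2k}$ and the following edges:
\begin{itemize}
\item for $0\le i\le 2k$, edges $o\to o_i$ and $o_i\to o$, both labelled $c_i$;
\item for $1\le i\le 2k$, a loop at $o_0$ labelled $t_i$;
\item for $1\le i\le k$, edges $o_i\to o$ and $o_{k+i}\to o_0$, both labelled $g_i$.
\end{itemize}
An edge traversed backwards carries the inverse label. Let $Q\leqslant G$ be the finitely generated subgroup formed by the labels of closed paths at $o$, and let $R=\langle t_0\rangle$.

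\begin{lemma}\label{lem:Qqc}
The subgroup $Q$ is relatively quasiconvex in $G$.
\end{lemma}

\begin{proof}
Call a path in $\Delta$ \emph{pure} if the labels of all its edges lie in a single free factor. Consider a pure path with distinct endpoints. If the factor is $P_i$, its label is an odd power of $c_i$. The edges labelled from $G_0$ form two disjoint stars, so if the factor is $G_0$ its label is $g_i^{\pm1}$, or $g_ig_j^{-1}$ with $i\ne j$. In all cases the label is non-trivial. Also, the labels of pure paths in the factor $G_0$ form a finite set.

Given $q\in Q\setminus\{1\}$, take a shortest closed path at $o$ labelled by $q$ and cut it into maximal pure subpaths. None of these has trivial label, as it would then be closed and could be deleted. So their labels form the normal form $q=u_1\dots u_m$ in the free product. Each prefix $u_1\dots u_l$ labels a path from $o$ to a vertex of $\Delta$, and so lies uniformly close to $Q$. A geodesic in $\Gamma$ from $1$ to $q$ passes through all these prefixes. Between two consecutive ones it is either a single edge, or a path labelled by $X_0^{\pm1}$ of uniformly bounded length. Hence all its vertices are uniformly close to $Q$.
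\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The subgroup $R$ is parabolic, hence relatively quasiconvex. There is a retraction $G\to R$ that kills every generator except $t_0$. It kills $Q$, so $Q\cap R=\{1\}$. A retract of a residually finite group is separable, so (a) holds.

Let $J=\langle Q',R'\rangle$, where $Q'\leqslant_f Q$ and $R'\leqslant_f R$. Let $G$ act on the right cosets of $J$, and let $\omega$ be the trivial coset. The orbits $\Omega=\omega Q$ and $\omega R$ are finite. Put
\[
\Omega_0=\{\eta\in\Omega\mid \eta c_0\in\Omega\}.
\]
Since $c_0^2\in Q$ and $t_0\in R$, Lemma~\ref{lem:BS} shows that $\omega\in\Omega_0$.

Take any $\eta\in\Omega_0$ and $1\le i\le2k$. As $c_0^{-1}t_ic_0\in Q$ and $\eta c_0\in\Omega$, the $\langle t_i\rangle$-orbit of $\eta$ is finite. As $c_i^2\in Q$, Lemma~\ref{lem:BS} gives $\eta c_i\in\Omega$. For $1\le i\le k$, the elements $c_i^{-1}g_i$ and $c_{k+i}^{-1}g_ic_0$ belong to $Q$. Therefore
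\[
\eta g_i=(\eta c_i)(c_i^{-1}g_i)\in\Omega\quad\text{and}\quad \eta g_ic_0=(\eta c_{k+i})(c_{k+i}^{-1}g_ic_0)\in\Omega,
\]
that is, $\eta g_i\in\Omega_0$. So the finite set $\Omega_0$ is $K$-invariant, and $J\cap K\leqslant_f K$. On the other hand, the retraction $G\to G_0$ killing all the $P_i$ maps $J$ into $K$. Hence $J\cap G_0=J\cap K$.

The same retraction shows that $d$ restricts to $d_{X_0}$ on $G_0$, and that geodesics in the Cayley graph of $G_0$ are geodesics in $\Gamma$. If $J$ were $\varepsilon$-quasiconvex, those with endpoints in $J\cap G_0$ would lie in $J^{+\varepsilon}\cap G_0$. By Lemma~\ref{lem:coarse} they would stay uniformly close to $J\cap G_0$. Then $J\cap G_0$, and with it $K$, would be quasiconvex in $G_0$. This contradiction proves (b).
\end{proof}

\part{Separability of products of subgroups}\label{part:products}

The proof of Theorem~\ref{thm:products} has three steps. We first treat products of full subgroups. We then enlarge each factor $F_i$ to a full subgroup, with a quasiconvexity constant independent of the depth of the enlargement. Finally, we show that a short element of the enlarged product lies in $(F_1\dots F_s)^*$.

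\section{Products of full subgroups}

The next proposition was proved for QCERF groups by McClellan \cite{McC}. As in \cite{Min} and \cite{MM}, we reduce the number of factors by inserting a virtual join between the first two.

\begin{proposition}\label{prop:full}
If $G$ has property (FS), then every product of finitely many full relatively quasiconvex subgroups is separable.
\end{proposition}

\begin{proof}
We induct on the number $s$ of factors, the case $s=1$ being (FS). Write the product as $Z=QRT_1\dots T_t$, where $t=s-2\ge0$. We may assume that $Q\ne R$. Let $\varepsilon$ be a common quasiconvexity constant of the factors, let $r_1,\rho_1$ be given by Lemma~\ref{lem:fullchain} for $Q$ and $R$, and put $\mu=\sigma\lceil\log_2s\rceil$. Given $g\in\overline Z$, choose $r\ge r_1$ with
\begin{equation}\label{eq:r}
2r>2\rho_1+\mu+\varepsilon+(\sigma+1)|g|.
\end{equation}
By induction and Theorem~\ref{thm:join}, there is $N\lhd_f G$ such that $J=\langle Q\cap N,R\cap N\rangle$ is full and relatively quasiconvex, and
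\begin{equation}\label{eq:deep}
\minx(WN\setminus W)>2r\quad\text{for } W=Q \text{ and for } W=RT_1\dots T_l,\ 0\le l\le t.
\end{equation}

The set $QJRT_1\dots T_t$ contains $Z$ and is a finite union of sets $aJbT_1\dots T_t$. Each of these is a translate of a product of $s-1$ full relatively quasiconvex subgroups, so it is separable. Hence $g\in QJRT_1\dots T_t$. This means that there are $x\in Q$ and points $z_0\in JR$ and $z_l\in z_{l-1}T_l$, for $1\le l\le t$, with $z_t=xg$.

By \eqref{eq:deep}, Lemma~\ref{lem:pieces} applies to the pieces $jQ$ and $jR$. Take a shortest sequence of pieces $Q=Y_0,Y_1,\dots,Y_k=z_0R$ in which consecutive members intersect. Their types alternate. Pick $x_1\in Y_0\cap Y_1$, so that $Y_1=x_1R\subseteq QR$. If $k=1$ then $z_0\in QR$ and $g\in Z$, as required. So assume that $k>1$.

Let $v$ be the last vertex within $\rho_1$ of $Y_1$ on a geodesic from $x_1$ to $z_0$. Since $Y_1$ and $Y_k$ are distinct pieces of the same type, $v\ne z_0$. Apply Lemma~\ref{lem:fullchain}(b) to the chain $Y_1,\dots,Y_k$ and the edge following $v$. It shows that $v\in Y_b^{+\rho_1}$ for some $b\ge2$. Then $d(Y_1,Y_b)\le2\rho_1<2r$, so $Y_b$ is a coset of $Q$. It is different from $Y_0=Q$, and hence
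\begin{equation}\label{eq:vfar}
d(v,Q)>2r-\rho_1.
\end{equation}

Now apply \eqref{eq:polygon} to the points $x_1,x,z_t,z_{t-1},\dots,z_0$. By \eqref{eq:short}, both $I(x_1,x)$ and $I(x,z_t)$ lie within $\varepsilon+(\sigma+1)|g|$ of $Q$. By \eqref{eq:r} and \eqref{eq:vfar}, neither comes within $\mu$ of $v$. So $v$ is within $\mu$ of $I(z_{l-1},z_l)$ for some $1\le l\le t$; in particular, the present case cannot occur if $t=0$. Thus there are $w\in Y_1$ and $w'\in z_{l-1}T_l$ with $d(w,w')\le\rho_1+\mu+\varepsilon<2r$. Since
\[
w^{-1}w'\in RJRT_1\dots T_l\subseteq RT_1\dots T_lN,
\]
\eqref{eq:deep} gives $w^{-1}w'\in RT_1\dots T_l$. Therefore $xg\in w'T_l\dots T_t\subseteq wRT_1\dots T_t\subseteq Z$, and so $g\in Z$.
\end{proof}

\section{Enlarging a subgroup to a full one}

For $F\leqslant G$ and $N\lhd_f G$, let $F_N$ be generated by $F$ and all subgroups $N\cap P$, where $P$ is maximal parabolic and $F\cap P$ is infinite. This is a version of a construction of Manning and Mart\'inez-Pedroza \cite{MMP}, which is based on the combination theorem in \cite{MP}. We give a direct proof of its properties, because we need a uniform constant in (b), as well as claim (c).

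\begin{proposition}\label{prop:fill}
Let $F$ be a relatively quasiconvex subgroup such that $F\cap P$ is separable in $G$ for every maximal parabolic subgroup $P$. There is $\rho\in\mathbb N$ such that, for any $K\ge0$, the following hold for all sufficiently deep $N\lhd_f G$:
\begin{itemize}
\item[(a)] $\minx(F_N\setminus F)>K$;
\item[(b)] $F_N$ is $\rho$-quasiconvex;
\item[(c)] $\alpha F_N\beta\cap H_\nu\subseteq(\alpha F\beta\cap H_\nu)N$, for all $\nu$ and all $\alpha,\beta\in B(1,K)$;
\item[(d)] $F_N$ is full.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\varepsilon$ and $\Theta$ be as in Lemma~\ref{lem:cusp}. In this proof a \emph{piece} is a left coset of $F$ in $F_N$. If $C$ is a cusp of a piece $Y$, then $N\cap P_C\leqslant F_N$, because $N$ is normal. A \emph{jump across $C$} is a passage from $Y$ to a piece $hY\neq Y$, where $h\in N\cap P_C$. Note that $C$ is also a cusp of $hY$. By the definition of $F_N$, any two pieces are joined by a sequence of jumps.

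\medskip
\noindent\emph{Step 1: proof of (a).}
Put $\theta=\kappa(\varepsilon+1)$, $\tau=\theta+\kappa$ and $M=2\tau+\kappa K$. We first show that, for sufficiently deep $N$, every jump from $Y$ to $Y'$ across $C$ satisfies
\begin{equation}\label{eq:jump}
d(\pi_C(Y),\pi_C(Y'))>M.
\end{equation}
By Lemma~\ref{lem:cusp}(b) we may translate so that $Y=F$ and $C$ is one of the finitely many cusps of $F$ meeting $B(1,\varepsilon)$. Then $\pi_C(F)\subseteq E^{+\Theta}$, where $E=F\cap P_C$. If $Y'=hF$ with $h\in (N\cap P_C)\setminus F$, then $\pi_C(Y')\subseteq(hE)^{+\Theta}$ and $EhE\subseteq EN\setminus E$. So it suffices to have $\minx(EN\setminus E)>M+2\Theta$, which holds as $E$ is separable.

Take a shortest sequence of jumps $Y_0,\dots,Y_k$ between two distinct pieces, across cosets $C_1,\dots,C_k$. By minimality, $C_i\ne C_{i+1}$. Both of these cosets meet $Y_i^{+\varepsilon}$, so Lemma~\ref{lem:proj}(c) gives
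\begin{equation}\label{eq:adjacent}
\pi_{C_i}(C_{i+1})\subseteq\pi_{C_i}(Y_i)^{+\theta}\quad\text{and}\quad\pi_{C_{i+1}}(C_i)\subseteq\pi_{C_{i+1}}(Y_i)^{+\theta}.
\end{equation}
Fix $x\in Y_0$. We claim that $\pi_{C_i}(x)\in\pi_{C_i}(Y_{i-1})^{+\tau}$ for all $i$. This is clear for $i=1$. If it holds for some $i<k$, then \eqref{eq:jump} and \eqref{eq:adjacent} give
\[
d(\pi_{C_i}(x),\pi_{C_i}(C_{i+1}))>M-\tau-\theta\ge\kappa .
\]
The claim for $i+1$ now follows from Lemma~\ref{lem:proj}(d) and \eqref{eq:adjacent}. Taking $i=k$, we obtain $\kappa\,d(x,y)\ge d_{C_k}(x,y)>M-\tau>\kappa K$ for all $y\in Y_k$. Thus distinct pieces are more than $K$ apart, which is (a).

\medskip
\noindent\emph{Step 2: proof of (b).}
Put $\varepsilon'=\varepsilon+\sigma\lceil\log_2(2\varepsilon+1)\rceil$, $\rho=\varepsilon'+3\sigma$ and $r=\rho+3\sigma$. By Step~1 we may assume that distinct pieces are more than $2r$ apart. Given $x,y\in F_N$, take a shortest sequence of jumps from $Y_0\ni x$ to $Y_k\ni y$, with $Y_i=h_iY_{i-1}$ and $h_i\in N\cap P_{C_i}$. Choose $z_i\in Y_{i-1}$ within $\varepsilon$ of $C_i$, and put $A_i=\{z_i,h_iz_i\}$. The two points of $A_i$ are joined by a path of at most $2\varepsilon+1$ edges whose vertices lie in $A_i^{+\varepsilon}$. So $A_i$ is $\varepsilon'$-quasiconvex by \eqref{eq:polygon}.

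The sets $Y_0,A_1,Y_1,\dots,A_k,Y_k$ form a chain from $x$ to $y$ inside $F_N$. A ball of radius $r$ meets at most one $Y_i$, and $A_i\subseteq Y_{i-1}\cup Y_i$. So the chain is $(3,r)$-sparse, and Proposition~\ref{prop:chain} gives $I(x,y)\subseteq F_N^{+\rho}$.

\medskip
\noindent\emph{Step 3: pieces close to a common peripheral coset.}
We may assume that $K\ge\rho$. By Step~1 we may also assume that distinct pieces are more than $K'=2(K+\kappa)(\kappa+1)+\kappa(2\varepsilon+1)$ apart. For a peripheral coset $C$, put $N_C=N\cap P_C$ if $C$ is a cusp of some piece, and $N_C=\{1\}$ otherwise. We claim that
\begin{equation}\label{eq:orbit}
\text{if pieces } Y,Y' \text{ both meet } C^{+K}, \text{ then } Y'\in N_C\cdot Y .
\end{equation}
Choose $x\in Y$ and $y\in Y'$ in $C^{+K}$. By Lemma~\ref{lem:proj}(c), each is within $K(\kappa+1)$ of its projection to $C$. If $d_C(x,y)\le2\kappa$, then $d(x,y)\le K'$ and $Y=Y'$.

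Otherwise, for every $z\in F_N$ one of $d_C(z,x)$ and $d_C(z,y)$ exceeds $\kappa$. By Lemma~\ref{lem:proj}(b) and Step~2, $\pi_C(z)$ is then within $\kappa+\rho$ of a piece $\varphi(z)$. By the choice of $K'$, this piece is unique, $\varphi(x)=Y$ and $\varphi(y)=Y'$. Moreover, $\varphi(z)=\varphi(z')$ whenever $d_C(z,z')\le\kappa(2\varepsilon+1)$.

The function $\varphi$ is constant on each piece $W$. Indeed, if $z,z'\in W$ and $d_C(z,z')>\kappa$, then both projections lie in $W^{+(\kappa+\varepsilon)}$, so $\varphi(z)=W=\varphi(z')$. Now consider a jump from $W$ to $hW$ across $C'$, and take $z\in W$ within $\varepsilon$ of $C'$. If $C'\ne C$, then $d_C(z,hz)\le\kappa(2\varepsilon+1)$ by Lemma~\ref{lem:proj}(c), so $\varphi(hz)=\varphi(z)$. If $C'=C$, then $h\in N_C$ and $\varphi(hz)=h\varphi(z)$ by equivariance. Following a sequence of jumps from $Y$ to $Y'$ proves \eqref{eq:orbit}.

\medskip
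\noindent\emph{Step 4: proof of (c) and (d).}
Let $\alpha f\beta\in H_\nu$, where $f\in F_N$. The coset $C=\alpha^{-1}H_\nu$ contains $\alpha^{-1}$ and $f\beta$, so $F$ and $fF$ both meet $C^{+K}$. By \eqref{eq:orbit}, $f=hf_0$ with $h\in N\cap\alpha^{-1}H_\nu\alpha$ and $f_0\in F$. Then $\alpha f\beta=(\alpha h\alpha^{-1})(\alpha f_0\beta)$, where the first factor lies in $N\cap H_\nu$. This gives (c).

Finally, suppose that $F_N\cap P_C$ is infinite. Then $\pi_C(F_N)$ is unbounded, so some piece $Y$ meets $C^{+\rho}$, by Lemma~\ref{lem:proj}(b). The same is true of $pY$ for all $p\in F_N\cap P_C$. If $C$ were not a cusp of any piece, \eqref{eq:orbit} would show that all these elements $p$ stabilise $Y$, making $C$ a cusp of $Y$. So $C$ is a cusp of some piece, and $F_N$ contains $N\cap P_C\leqslant_f P_C$.
\end{proof}

\section{The profinite closure of a product}

The parabolically closed sets are the closed sets of a topology on $G$ that is invariant under left and right translations. Consequently $U^*V^*\subseteq(UV)^*$ for all $U,V\subseteq G$. Indeed, translating on the left gives $UV^*\subseteq(UV)^*$, and then translating on the right gives the claim.

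Suppose that $G$ has (FS). Distinct maximal parabolic subgroups have finite intersection \cite[Proposition~2.36]{Osin}. So every finite index subgroup of a maximal parabolic subgroup $P$ is full and relatively quasiconvex, and hence separable. It follows that \emph{every separable subset of $P$ is separable in $G$}.

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Since $\overline Z$ is parabolically closed, $Z^*\subseteq\overline Z$. Conversely, let $g\in\overline Z$. For $i\le j$ put $Z_{ij}=(F_i\dots F_j)^*$, so that $Z_{ij}Z_{jk}\subseteq Z_{ik}$. Proposition~\ref{prop:fill} applies to each $F_i$; let $\rho$ be the largest of the resulting constants. Put
\[
D=\max\{|g|,s\kappa\}\quad\text{and}\quad D'=\kappa(D+4s+3).
\]
The finitely many sets $W=\alpha Z_{ij}\beta\cap H_\nu$ with $|\alpha|,|\beta|\le\rho$ are separable in $G$. Choose $N\lhd_f G$ so that the conclusions of Proposition~\ref{prop:fill} hold for all $F_i$ with $K=2\rho+1$, and
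\begin{equation}\label{eq:W}
\minx(WN\setminus W)>D'\quad\text{for all these sets } W.
\end{equation}
By Proposition~\ref{prop:full}, the product $(F_1)_N\dots(F_s)_N$ is separable, so it contains $g$. Thus there are points $1=x_0,x_1,\dots,x_s=g$ with $x_i\in x_{i-1}(F_i)_N$. Let $p_i$ be a geodesic from $x_{i-1}$ to $x_i$.

List the vertices of $p_1$, then those of $p_2$, and so on, as $v_0,\dots,v_m$. Each junction is listed once for each of the two geodesics. Let $\iota(k)=i$ if $v_k$ is listed for $p_i$. Choose $\alpha_k\in B(1,\rho)$ so that $\bar v_k=v_k\alpha_k$ lies in $x_i(F_i)_N$, where $i=\iota(k)$, taking $\alpha_k=1$ at the endpoints of $p_i$. Call a pair of indices $k\le l$ \emph{good} if
\[
\bar v_k^{-1}\bar v_l\in Z_{\iota(k)\iota(l)} .
\]
This relation is reflexive and transitive. A pair $(k,k+1)$ is good if it represents a junction. By Proposition~\ref{prop:fill}(a), it is also good if it represents an edge labelled by $X^{\pm1}$.

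If $v_k$ and $v_l$ lie in a common coset $C$ of $H_\nu$, put $W_{kl}=\alpha_kZ_{\iota(k)\iota(l)}\alpha_l^{-1}\cap H_\nu$. Then $(k,l)$ is good if and only if $v_k^{-1}v_l\in W_{kl}$. For three indices $j\le k\le l$ with vertices in $C$ we have $W_{jk}W_{kl}\subseteq W_{jl}$. By Proposition~\ref{prop:fill}(c),
\begin{equation}\label{eq:edge}
v_k^{-1}v_{k+1}\in W_{k,k+1}N\quad\text{whenever } (k,k+1) \text{ represents an edge of } C .
\end{equation}

\medskip
\noindent\textbf{Claim.} \emph{Every pair $k\le l$ with $d(v_k,v_l)\le D$ is good.}
\medskip

Applied to $(0,m)$, the claim gives $g\in Z_{1s}=Z^*$ and finishes the proof. We prove it by induction on $l-k$. Call a good pair $(a,b)$ with $k\le a<b\le l$ a \emph{move} if $b=a+1$ or if $v_a$ and $v_b$ lie in a common peripheral coset. Let $e$ be the largest index that can be reached from $k$ by a sequence of moves. If $e=l$ then $(k,l)$ is good, so suppose that $e<l$. Then $(e,e+1)$ is not good, so it represents an edge of some peripheral coset $C$.

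Fix a sequence of moves from $k$ to $e$, and let $a$ be the first index in this sequence with $v_a\in C$. Let $b\le l$ be the largest index with $v_b\in C$. Then $a\le e<b$. We will show that $(a,b)$ is a move, contradicting the maximality of $e$.

\medskip
\noindent\emph{Step 1: $d(v_a,v_b)\le D'$.}
By Lemma~\ref{lem:proj}(b), we have
\begin{equation}\label{eq:noedge}
d_C(v_i,v_j)\le s\kappa\quad\text{if the subpath from index } i \text{ to index } j \text{ has no edge of } C.
\end{equation}
In particular $d_C(v_b,v_l)\le s\kappa$. Also $d_C(v_k,v_l)\le\kappa D$, by Lemma~\ref{lem:proj}(c).

Each $p_i$ has at most one edge of $C$. So the projection to $C$ of any listed vertex lies in one of the $s+1$ balls $B(\pi_C(x_i),\kappa)$. Each move in our sequence before $a$ starts outside $C$. It therefore either stays at the same vertex, or follows an edge labelled by $X^{\pm1}$, or stays in a peripheral coset other than $C$. By Lemma~\ref{lem:proj}(c), it displaces the projection by at most $\kappa$. Hence the balls containing $\pi_C(v_k)$ and $\pi_C(v_a)$ are linked by a sequence of these balls, in which consecutive ones are at most $\kappa$ apart. A shortest such sequence has at most $s+1$ members, so $d_C(v_k,v_a)\le3\kappa(s+1)$. Adding the three estimates gives $d(v_a,v_b)=d_C(v_a,v_b)\le D'$.

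\medskip
\noindent\emph{Step 2: $(a,b)$ is good.}
Let $a=a_0<\dots<a_u=b$ be all the indices between $a$ and $b$ whose vertices lie in $C$. We show that
\[
v_{a_{j-1}}^{-1}v_{a_j}\in W_{a_{j-1}a_j}N\quad\text{for } j=1,\dots,u.
\]
If $(a_{j-1},a_j)$ represents an edge of $C$, this is \eqref{eq:edge}. Otherwise the subpath between these indices has no edge of $C$, so $d(v_{a_{j-1}},v_{a_j})\le D$ by \eqref{eq:noedge}. This subpath omits the edge $(e,e+1)$, so $a_j-a_{j-1}<l-k$, and the pair is good by induction.

Multiplying these inclusions and using the normality of $N$, we get $v_a^{-1}v_b\in W_{ab}N$. By Step~1 and \eqref{eq:W}, $v_a^{-1}v_b\in W_{ab}$. So $(a,b)$ is a move, and the claim is proved.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
The case $k=1$ of the hypothesis shows that Theorem~\ref{thm:products} applies. So it suffices to prove that $Z=F_1\dots F_s$ is parabolically closed. Let $\varepsilon$ be a common quasiconvexity constant of the factors, and fix $a,b\in G$ and $C=H_\nu$.

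Suppose that $h=af_1\dots f_sb\in H_\nu$, where $f_i\in F_i$. For $0\le i\le s$ put
\[
x_i=af_1\dots f_i,\qquad u_i=\pi_C(x_i),\qquad y_i=x_i^{-1}u_i .
\]
Then $h_i=u_{i-1}^{-1}u_i$ lies in $y_{i-1}^{-1}F_iy_i\cap H_\nu$. If $|h_i|\le\kappa$, put $W_i=\{h_i\}$. Otherwise put $W_i=y_{i-1}^{-1}F_iy_i\cap H_\nu$. In the second case $u_{i-1}$ and $u_i$ are within $\varepsilon+\kappa$ of $x_iF_i$, by Lemma~\ref{lem:proj}(b). So there are $\alpha,\beta\in B(1,\varepsilon+\kappa)$ with
\[
W_i=\alpha^{-1}F_i\beta\cap H_\nu=(\alpha^{-1}F_i\alpha\cap H_\nu)h_i .
\]
Since $u_0y_0^{-1}=a$ and $y_su_s^{-1}h=b$, we have
\[
h\in u_0W_1\dots W_s\,(u_s^{-1}h)\subseteq aZb\cap H_\nu .
\]
Here $u_0=\pi_C(a)$ is fixed, $|u_s^{-1}h|\le\kappa|b|$ by Lemma~\ref{lem:proj}(c), and there are finitely many possibilities for each $W_i$. Thus $aZb\cap H_\nu$ is a finite union of sets of this form. Each of them is either a single point or a translate in $H_\nu$ of one of the products in the hypothesis. Points are separable, because the trivial subgroup is full. Hence $aZb\cap H_\nu$ is separable in $H_\nu$.
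\end{proof}

\end{document}
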